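\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathsf e}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\low}{\mathrm{low}}

\begin{document}

\title[The $Tb$ theorem on product spaces]{The $Tb$ theorem on product spaces holds exactly for para-accretive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson measure, Journ\'e's class, para-accretive function, perfect dyadic operator, product BMO}
\subjclass[2020]{42B20, 42B30}

\begin{abstract}
We determine the bounded functions for which the $Tb$ theorem is valid on $\R^n\times\R^m$. An operator, its transpose and its two partial adjoints are tested on four unrelated functions, none of which need be a tensor product. The theorem holds if and only if each of the four is para-accretive with respect to rectangles.
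\end{abstract}
\maketitle

\section{Introduction}

A \emph{Calder\'on--Zygmund kernel} on $\R^n$, with exponent $\varepsilon\in(0,1]$, is a function $k(x,y)$, $x\ne y$, such that
\begin{equation}\label{cz}
|k(x,y)|\le \frac{C}{|x-y|^{n}},\qquad
|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\le \frac{C|x-x'|^\varepsilon}{|x-y|^{n+\varepsilon}}
\end{equation}
for $|x-x'|\le|x-y|/2$. An $L^2$-bounded operator $S$ with such a kernel is a \emph{Calder\'on--Zygmund operator}, and $\|S\|_{CZ}$ is the sum of its norm and the best constant in \eqref{cz}. The $T1$ theorem of David and Journ\'e \cite{DJ} decides when an operator with such a kernel is bounded. McIntosh and Meyer \cite{MM} replaced the function $1$ by an accretive function, and David, Journ\'e and Semmes \cite{DJS} replaced it by a para-accretive one. One cannot go further: para-accretivity is necessary for the $Tb$ theorem to hold. This was shown in \cite{DJS} for one testing function and by Han and Sawyer \cite{HS} for two.

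On $\R^n\times\R^m$, convolution singular integrals were studied by R.~Fefferman and Stein \cite{RFS}. Journ\'e \cite{J} introduced the non-convolution class and proved a $T1$ theorem, which involves the transpose ${}^tT$ and the partial adjoint $\widetilde T$. See \cite{Ma,HM} for dyadic proofs and extensions. Han, Lee and Lin \cite{HLL} obtained the corresponding $Tb$ theorem. Below, $M_b$ is multiplication by $b$, $BMO$ is the product space of Chang and Fefferman \cite{CF}, and $WBP$ is the weak boundedness property.

\begin{theoremA}
Let $b=b_1\otimes b_2$, with $b_1$ and $b_2$ para-accretive, and let $T$ be a generalized singular integral operator in the sense of \cite{HLL}. Both $T$ and $\widetilde T$ are $L^2$-bounded exactly when $M_bTM_b\in WBP$ and $Tb$, ${}^tTb$, $\widetilde Tb$, ${}^t\widetilde Tb$ belong to $BMO$.
\end{theoremA}

Ou \cite{O} independently proved a dyadic version for two tensor products of pseudo-accretive functions and a priori bounded operators. She points out that the tensor structure is essential to her argument. It is also assumed in the endpoint theory of \cite{LLL}. Our aim is to find all bounded functions for which Theorem A is true. We begin with the definitions.

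A \emph{rectangle} is a product of a cube in $\R^n$ and a cube in $\R^m$. We call $b\in L^\infty(\R^{n+m})$ \emph{para-accretive} if there is $c>0$ such that every rectangle $R$ contains a rectangle $R'$ with
\[
\Big|\int_{R'}b\,\Big|\ge c|R|.
\]
This includes the functions of Theorem A. Another example is $\operatorname{sgn}(x_1-x_2)$ on $\R\times\R$, which is not a tensor product and has mean zero on squares of every size.

A \emph{Journ\'e kernel} is a function $K(x_1,x_2,y_1,y_2)$ together with Calder\'on--Zygmund operators $K^1(x_1,y_1)$ on $\R^m$ and $K^2(x_2,y_2)$ on $\R^n$. These operators have the kernel $K$, and $K^1$, $K^2$ satisfy \eqref{cz}, on $\R^n$ and $\R^m$ respectively, in the norm $\|\cdot\|_{CZ}$. For a word $\tau\in\{xx,yy,yx,xy\}$, let $K_\tau$ be the Journ\'e kernel obtained by interchanging $x_i$ and $y_i$ for each $i$ with $\tau_i=y$. Let $\bar\tau$ be the word with both letters changed.

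Fix dyadic grids in $\R^n$ and $\R^m$ in which every bounded set lies in some cube, and let $\mathcal S$ be the compactly supported dyadic step functions. All pairings are bilinear. Given four bounded functions $b_\tau$, a \emph{generalized singular integral operator} consists here of a Journ\'e kernel and four linear maps $T_\tau:b_\tau\mathcal S\to L^2_{\rm loc}$ such that
\begin{equation}\label{rep}
\la T_\tau f,g\ra=\iint\la K_\tau^1(x_1,y_1)f(y_1,\cdot),g(x_1,\cdot)\ra\,dx_1dy_1
\end{equation}
whenever the supports of $f\in b_\tau\mathcal S$ and $g\in L^\infty_c$ have disjoint projections on $\R^n$, and likewise in the second variable. The case to keep in mind is
\[
T_{xx}=T,\qquad T_{yy}={}^tT,\qquad T_{yx}=\widetilde T,\qquad T_{xy}={}^t\widetilde T,
\]
but we use no relation among the four maps other than the common kernel.

If $g=g_1\otimes g_2$ with $g_i\in L_c^\infty$ of mean zero, the kernel estimates show that $\la T_\tau(b_\tau1_Q),g\ra$ converges as the dyadic rectangle $Q$ increases to $\R^{n+m}$. The limit defines $\la T_\tau b_\tau,g\ra$. We write $M_{b_{\bar\tau}}T_\tau M_{b_\tau}\in WBP$ if
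\begin{equation}\label{wbp}
|\la T_\tau(b_\tau\cdot1_I\otimes f),\,b_{\bar\tau}\cdot1_I\otimes g\ra|\le C|I|\,\|f\|_2\|g\|_2
\end{equation}
for dyadic cubes $I\subset\R^n$ and dyadic step functions $f,g$ on $\R^m$, and likewise with the factors interchanged. Let $\mathcal N(T)$ be the sum of the constants of the kernel, the constants in \eqref{wbp}, and the four norms $\|T_\tau b_\tau\|_{BMO}$. Our main result reads as follows.

\begin{theorem}\label{T1}
Let the four functions $b_\tau$ be para-accretive, and let $T$ be a generalized singular integral operator. Then all $T_\tau$ extend boundedly to $L^2(\R^{n+m})$ if and only if $T_\tau b_\tau\in BMO$ and $M_{b_{\bar\tau}}T_\tau M_{b_\tau}\in WBP$ for all $\tau$. In this case
\begin{equation}\label{main}
\max_\tau\|T_\tau\|_{L^2\to L^2}\le C\,\mathcal N(T),
\end{equation}
where $C$ depends only on $n,m,\varepsilon$, the norms $\|b_\tau\|_\infty$ and the para-accretivity constants.
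\end{theorem}

The hypothesis cannot be weakened for any one of the four functions, whatever the other three may be.

\begin{theorem}\label{T2}
Let $b_\tau$ be four bounded functions. If \eqref{main} holds, with one constant, for all integral operators with kernel in $C_0^\infty$, then every $b_\tau$ is para-accretive.
\end{theorem}

When all $b_\tau$ equal $b_1\otimes b_2$, the conditions \eqref{wbp} for $T$, ${}^tT$, $\widetilde T$, ${}^t\widetilde T$ coincide. Theorem \ref{T1} then becomes Theorem A, except that our operators are initially defined on step functions, with values in $L^2_{\rm loc}$, rather than on H\"older functions. No a priori $L^2$ bound is assumed. We make no claim about products of three or more factors.

We now describe the approach. The proofs in \cite{HLL,O} compose two one-parameter decompositions adapted to $b$. For general $b$ these do not commute, and we use no adapted decomposition of $L^2$. Instead we pass to a perfect dyadic operator in the sense of \cite{AHMTT}. This is done by the expansion of Figiel \cite{F} and Beylkin, Coifman and Rokhlin \cite{BCR}, following the one-parameter argument of Auscher and Yang \cite{AY}. After truncation the operator is a finite array of numbers. Testing on $b$ amounts to multiplying this array by averages of $b$, and para-accretivity makes that multiplication invertible up to an error controlled by the kernel. The functions $b_{xx}$ and $b_{yy}$ then control everything except two mixed paraproducts. The other two functions bound their contribution by $CN^{3/4}$, where $N$ is the norm to be estimated, and the argument closes.

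To state the result on arrays we need some notation. By halving dyadic cubes one coordinate at a time, in cyclic order, we turn each grid into a binary tree. Its members are called \emph{bricks}. In the rest of this section and in Sections 2 and 3, a rectangle $R=I\times J$ is a product of bricks and $\Omega$ is a finite union of rectangles. The children of $I$ are $I^\pm$. We put $h_I=1_{I^+}-1_{I^-}$ and $h_R=h_I\otimes h_J$. Averages, also in one variable only, are written $\la f\ra_R$, $\la f\ra_I$, and $B_\tau(R)=\la b_\tau\ra_R$.

Fix a rectangle $Q=Q_1\times Q_2$ and keep only finitely many generations of bricks in each $Q_i$. Those of the last generation are the \emph{leaves}. A \emph{pair} $p_i=(p_i^x,p_i^y)$ is either a diagonal pair $(I,I)$ or an \emph{off-diagonal} pair $(I^\pm,I^\mp)$. For $p=(p_1,p_2)$ set $p^\tau=p_1^{\tau_1}\times p_2^{\tau_2}$. A \emph{symbol} is a function of $p$. An \emph{array} is a symbol that vanishes unless both pairs are off-diagonal, and $\la k,w\ra=\sum_pk(p)w(p)$. A function $u$ of a rectangle gives four symbols $u^\tau(p)=u(p^\tau)$.

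In one variable, let $\e_I^0(p)$ be $1$ if $p^x\subsetneq I$ (equivalently, $p^y\subsetneq I$) and $0$ otherwise. Let $\e_I^x(p)$ be $\pm1$ if $p^x\subset I^\pm$ and $0$ otherwise, and define $\e_I^y$ in the same way from $p^y$. The \emph{tests on $I$} are of four types:
\begin{itemize}
\item type $o$: the indicator of $(I^+,I^-)$ or of $(I^-,I^+)$;
\item type $0$: the symbol $\e_I^0$;
\item type $\sigma\in\{x,y\}$: the sums $\sum_{I'\subset I}c_{I'}\e^\sigma_{I'}$ with $\sum|I'||c_{I'}|^2\le|I|$.
\end{itemize}
A \emph{rectangle test} on $\Omega=I\times J$ is a tensor product of tests on $I$ and $J$, at least one of which has type $o$ or $0$. A \emph{full test} of type $\tau$ on $\Omega$ is a sum $\sum_{R\subset\Omega}c_R\e_R^\tau$, where $\e_R^\tau=\e_I^{\tau_1}\otimes\e_J^{\tau_2}$ and $\sum|R||c_R|^2\le|\Omega|$. We denote the supremum of $|\la k,w\ra|/|\Omega|$ by
\begin{itemize}
\item $\|k\|$, when $w$ runs over all tests;
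\item $\|k\|_\low$, when $w$ runs over rectangle tests;
\item $\kappa(k)$, when $w$ runs over rectangle tests with a factor of type $o$;
\item $\|k\|_\tau$, when $w$ runs over full tests of type $\tau$ and rectangle tests whose $i$th factor has type $0$ or $\tau_i$, for $i=1,2$.
\end{itemize}
Clearly
\begin{equation}\label{max}
\|k\|_\low\le\max\{\kappa(k),\|k\|_{xx},\|k\|_{yy}\},\qquad \|k\|=\max\{\kappa(k),\max_\tau\|k\|_\tau\}.
\end{equation}

\begin{lemma}\label{L3}
Let the $b_\tau$ be para-accretive. Then every array $k$ satisfies
\[
\|k\|\lesssim\kappa(k)+\max_\tau\|kB_\tau^{\bar\tau}\|_\tau .
\]
\end{lemma}

Here and in Sections 2 and 3, implicit constants depend only on the data listed in Theorem \ref{T1} and on Lebesgue exponents. They never depend on $Q$ or on the number of generations. Lemma \ref{L3} is proved in Section 2, and Theorems \ref{T1} and \ref{T2} in Sections 3 and 4.

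\section{Proof of Lemma \ref{L3}}

We first set up a calculus of differences. For a symbol $w$ in one variable, the four equations
\begin{equation}\label{diff}
w(I^s,I^t)=w(I,I)+s\,\partial_xw(I)+t\,\partial_yw(I)+L_{st}w(I),\qquad s,t=\pm1,
\end{equation}
determine $\partial_xw$, $\partial_yw$, $L_+w$ and $L_-w$. We set these equal to $0$ on leaves. We call $w(I,I)$ the \emph{difference of order $0$}, $\partial_xw$ and $\partial_yw$ those of order $1$, and $L_\pm w$ those of order $2$. For a function of a brick, write $u(I^\pm)=u(I)\pm\partial u(I)+Lu(I)$. Then $\partial_xu^x=\partial u$, $\partial_yu^x=0$ and $L_\pm u^x=Lu$, and symmetrically for $u^y$.

Multiplying two copies of \eqref{diff} gives the \emph{product rule}. A difference of $vw$ of order $a$ is a linear combination of products of a difference of $v$ and a difference of $w$, of total order at least $a$. Moreover $\partial_x(vw)=v\,\partial_xw+w\,\partial_xv$ up to products of total order at least $2$, and the same holds for $\partial_y$.

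In two variables, $D^aw$ denotes any difference of order $a\in\{0,1,2\}^2$; it is a function of $R$. The variable is shown by a subscript, and $\partial^{yx}=\partial_{y_1}\partial_{x_2}$, and so on. For a function $c(R)$ and $z\in Q$, let $|c|_a(z)$ be its mixed norm over $I\ni z_1$ and $J\ni z_2$, with exponents $2/a_1$ and $2/a_2$, where the norm with the larger exponent is taken first. By Minkowski's inequality the other order gives a smaller number. Hence H\"older's inequality yields
\begin{equation}\label{holder}
|cc'|_a\le|c|_{a'}|c'|_{a''}\qquad\text{if } a\le a'+a''\text{ in both coordinates}.
\end{equation}
Summing over all differences, put
\[
[w]=\sum|D^aw|_a,\qquad [w]^1=\sum|D^aw|_{(2,a_2)},\qquad [w]^2=\sum|D^aw|_{(a_1,2)}.
\]
A subscript $\Omega$ means that only rectangles $R\subset\Omega$ are counted. For a function of a rectangle, $[u]=[u^\tau]$, which does not depend on $\tau$. The product rule and \eqref{holder} give the pointwise bounds $[vw]\lesssim[v][w]$ and $[vw]^i\lesssim[v][w]^i$, also with subscripts $\Omega$.

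Let $F(R)=\la f\ra_R$. Then $L_1F=L_2F=0$, and $[F]$ is the sum of the strong maximal function, the square function and the two hybrid functions of $f$ (compare \cite{MPTT}). For a fixed $r$, define $[F]^*$ like $[F]$, with each $|D^aF(R)|$ replaced by its maximum over the rectangles of the full grid that lie at most $r$ generations below $R$ in each variable. On $R$, this maximum is dominated by the strong maximal functions of boundedly many of the corresponding martingale differences of $f$. The vector-valued maximal inequality \cite{FS} and the dyadic Littlewood--Paley inequality therefore give
\begin{equation}\label{mart}
\|[F]\|_q\le\|[F]^*\|_q\lesssim\|f\|_q,\qquad 1<q<\infty .
\end{equation}

Write $(\gamma,c)=\sum_R|R|\gamma(R)c(R)$ and $\|\gamma\|_\Car^2=\sup_\Omega|\Omega|^{-1}\sum_{R\subset\Omega}|R||\gamma(R)|^2$, with the same notation in one variable. We use the dyadic $H^1$--$BMO$ inequality in one and two variables \cite{B,CF}, and Carleson's lemma in one variable:
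\begin{gather}
|(\gamma,c)|\lesssim\|\gamma\|_\Car\int\Big(\sum_{R\ni z}|c(R)|^2\Big)^{1/2}dz,\label{dual}\\
\sum_J|J||\gamma(J)|^2|c(J)|\le\|\gamma\|_\Car^2\int\sup_{J\ni z}|c(J)|\,dz.\label{carl}
\end{gather}
Finally, set $P^\tau k(R)=\la k,\e_R^\tau\ra/|R|$, so that $\|P^\tau k\|_\Car\le\|k\|_\tau$.

\begin{lemma}\label{L4}
For an array $k$, a symbol $w$, and functions $u,c$ of a rectangle,
\begin{enumerate}
\item[(i)] $|\la k,w\ra-\sum_\tau(P^\tau k,\partial^\tau w)|\lesssim\|k\|_\low\|[w]\|_1$, and hence $|\la k,w\ra|\lesssim\|k\|\,\|[w]\|_1$;
\item[(ii)] $|(P^\tau k,c)|\lesssim\|k\|_\low\||c|_a\|_1$ for $a=(2,1)$ and $a=(1,2)$;
\item[(iii)] $|\la k,u^\tau\ra|\lesssim\|k\|_\tau\|[u]\|_1$;
\item[(iv)] $|\la k,w\ra|\lesssim\kappa(k)\|[w]^i\|_1$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping \eqref{diff} shows that, on off-diagonal pairs in one variable,
\begin{multline}\label{exp}
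w=w(Q_1,Q_1)\e^0_{Q_1}+\sum_I\big\{\partial_xw(I)\e_I^x+\partial_yw(I)\e_I^y\\
+L_+w(I)(\e^0_{I^+}+\e^0_{I^-})+L_-w(I)(1_{(I^+,I^-)}+1_{(I^-,I^+)})\big\}.
\end{multline}
Apply this in both variables. The terms of order $(1,1)$ give the sum in (i). Every other term has a factor of type $0$ or $o$ in some variable. Fix that factor. In the other variable, use \eqref{dual} for the terms of order $1$ and the triangle inequality for the rest. Summing over the fixed factor proves (i). The same argument proves (ii), because on off-diagonal pairs $\e_I^x$ and $\e_I^y$ are signed sums of $\e^0_{I^\pm}$ and two tests of type $o$.

For $w=u^x$ the terms with $\e^y_I$ in \eqref{exp} vanish, and the last two terms add up to $Lu(I)\e_I^0$. The case $w=u^y$ is symmetric. So only the tests defining $\|k\|_\tau$ occur in the expansion of $u^\tau$, which proves (iii). For (iv) with $i=1$, fix an off-diagonal $p_1$, expand in the second variable only, and sum over $p_1$ using \eqref{diff}.
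\end{proof}

We need three kinds of symbols. Since everything is finite, membership in these classes refers to uniform constants.
\begin{itemize}
\item $\Theta\in\mathcal A$ if $\|[\Theta]_\Omega\|_q\lesssim|\Omega|^{1/q}$ for all $\Omega$ and $1\le q<\infty$.
\item $e\in\mathcal I_i$ if the same bounds hold for $[e]^i_\Omega$. We put $\mathcal I=\mathcal I_1+\mathcal I_2$.
\item $w\in\mathcal W(\Omega)$ if all $D^aw(R)$ vanish for $R\not\subset\Omega$, and $\|[w]\|_q\lesssim|\Omega|^{1/q}$ for $1\le q<2$.
\end{itemize}
A function $u$ of a rectangle belongs to a class if $u^\tau$ does. By H\"older's inequality, $\mathcal A$ is an algebra, the $\mathcal I_i$ are ideals in it, and $\mathcal A\cdot\mathcal W(\Omega)\subset\mathcal W(\Omega)$. By \eqref{mart} and its one-variable version, every test on $\Omega$ lies in $\mathcal W(\Omega)$. If its $i$th factor has type $o$, then also $\|[w]^i\|_2\lesssim|\Omega|^{1/2}$. Lemma \ref{L4} now gives, for $\Theta,u\in\mathcal A$, $e\in\mathcal I$ and $w\in\mathcal W(\Omega)$,
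\begin{gather}
\|k\Theta\|\lesssim\|k\|,\qquad \kappa(k\Theta)\lesssim\kappa(k),\qquad \|ku^\tau\|_\tau\lesssim\|k\|_\tau,\label{mod}\\
|\la k,ew\ra|\lesssim\kappa(k)|\Omega|.\label{ideal}
\end{gather}

Let $b$ be para-accretive. Every product of bricks contains a product of cubes of comparable measure. Approximating the subrectangle given by para-accretivity by a union of small dyadic rectangles, we find an integer $r$ and $c>0$ such that
\begin{equation}\label{rho}
\rho(R):=4^{-r}\sum_{R'}|\la b\ra_{R'}|^2\ge c\qquad\text{for all }R.
\end{equation}
The sum is over the rectangles of the full grid that lie exactly $r$ generations below $R$ in each variable.

\begin{lemma}\label{L5}
Let $b$ be para-accretive and $B(R)=\la b\ra_R$. Then $B\in\mathcal A$, and there is $U\in\mathcal A$ with $1-UB\in\mathcal I$.
\end{lemma}

\begin{proof}
Applying \eqref{mart} to $b1_\Omega$ gives $\|[B]^*_\Omega\|_q\lesssim|\Omega|^{1/q}$. In particular $B\in\mathcal A$. By Parseval's identity, $\rho=|B|^2+\rho_1+\rho_2+\rho_{12}$, where
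\[
\rho_1(R)=\sum_{I'}\frac{|I'|}{|I|}|\partial_1B(I'\times J)|^2,\qquad
\rho_{12}(R)=\sum_{I',J'}\frac{|I'||J'|}{|R|}|\partial_1\partial_2B(I'\times J')|^2,
\]
and $\rho_2$ is symmetric to $\rho_1$. Here $I'\subset I$ and $J'\subset J$ lie fewer than $r$ generations down, and the differences are taken in the full grid.

Clearly $[\rho_{12}]^1_\Omega\lesssim([B]^*_\Omega)^2$. The product rule in the second variable and \eqref{holder} give the same bound for $[\rho_1]^1_\Omega$, and symmetrically for $[\rho_2]^2_\Omega$. Thus $\rho-|B|^2\in\mathcal I$ and $\rho\in\mathcal A$.

To see that $1/\rho\in\mathcal A$, use
\[
\frac1{\rho+\delta}=\frac1\rho-\frac{\delta}{\rho^2}+\frac{\delta^2}{\rho^2(\rho+\delta)},\qquad \delta=\pm\partial_1\rho+L_1\rho .
\]
This writes a difference of $1/\rho$ of order $a_1$ in the first variable as a combination of products of two kinds of factors: values of $1/\rho$ at $I$ or $I^\pm$, and differences of $\rho$ of total order at least $a_1$. Now apply the product rule and the same identity in the second variable. By \eqref{rho}, $|D^a(1/\rho)|$ is dominated by a bounded sum of products of boundedly many differences of $\rho$, of total order at least $a$. Hence $1/\rho\in\mathcal A$ by \eqref{holder}. Take $U=\overline B/\rho$.
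\end{proof}

We record two facts about potentials in one variable. Suppose that $\mu$ vanishes on the leaves, and let $Z(I)=|I|^{-1}\sum_{I'\subset I}|I'|\mu(I')$. Put $Z^\sharp=Z-\mu$, the mean of $Z$ over the two children. Since
\[
\tfrac12\big(|Z(I^+)|^2+|Z(I^-)|^2\big)=|Z-\mu|^2+|\partial Z|^2\ge|Z|^2-2|Z||\mu|+|\partial Z|^2,
\]
telescoping gives, for every $I_0$,
\begin{equation}\label{energy}
\sum_{I\subset I_0}|I||\partial Z(I)|^2\le2\sum_{I\subset I_0}|I||Z(I)||\mu(I)|.
\end{equation}
Summation by parts gives, for every $g$,
\begin{equation}\label{parts}
(\mu,g)=|Q_1|Z(Q_1)g(Q_1)+(\partial Z,\partial g)+(Z^\sharp,Lg).
\end{equation}

\begin{proof}[Proof of Lemma \ref{L3}]
We may assume that the right-hand side is at most $1$. Put $N=1+\|k\|$. We shall prove
\begin{equation}\label{goal}
\|k\|_{xx}\lesssim N^{3/4}.
\end{equation}
Interchanging $p_i^x$ and $p_i^y$ only permutes the hypotheses, so the same bound then holds for every $\|k\|_\tau$. By \eqref{max}, $N\lesssim N^{3/4}$, and the lemma follows.

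Write $B=B_{xx}$, $B'=B_{yy}$, $B''=B_{yx}$, and let $U,U',U''$ be given by Lemma \ref{L5}. Set
\[
k'=kB^{yy}(B')^{xx},\qquad \alpha=P^{xy}k',\qquad\beta=P^{yx}k'.
\]
By \eqref{mod} and \eqref{max}, the quantities $\|k'\|_{xx}$, $\|k'\|_{yy}$ and $\|k'\|_\low$ are $O(1)$, while $\|\alpha\|_\Car+\|\beta\|_\Car\lesssim N$. Lemma \ref{L4}(i) and \eqref{dual} give
\begin{equation}\label{two}
\la k',w\ra=(\alpha,\partial^{xy}w)+(\beta,\partial^{yx}w)+O(|\Omega|),\qquad w\in\mathcal W(\Omega).
\end{equation}

Let $c$ be a product of a difference of a member of $\mathcal W(\Omega)$ and boundedly many differences of members of $\mathcal A$. If its total order is at least $a$, then $\||c|_a\|_1\lesssim|\Omega|$ by \eqref{holder}. Here a factor from $\mathcal I_i$ may be counted as having order $2$ in the $i$th variable. We call $c$ \emph{negligible} if its total order is at least $(2,1)$ or at least $(1,2)$. For such $c$, both $(\alpha,c)$ and $(\beta,c)$ are $O(|\Omega|)$, by Lemma \ref{L4}(ii).

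The main point is the estimate
\begin{equation}\label{key}
|(\beta,\partial_1\phi\,\partial_2v)|\lesssim N^{3/4}|\Omega|
\end{equation}
for functions of a rectangle $\phi\in\mathcal A$ and $v\in\mathcal W(\Omega)$.

\emph{Step 1: two potentials.} Let $\Psi=(B'')^{xy}U^{yy}(U')^{xx}$ and $\Theta=\Psi\phi^{yx}$. Then $k'\Psi=k(B'')^{xy}+ke$ with $e\in\mathcal I$. The hypothesis for $\tau=yx$, Lemma \ref{L4}(iii) and \eqref{ideal} give
\begin{equation}\label{third}
|\la k',\Theta u^{yx}\ra|\lesssim|\Omega|,\qquad u\in\mathcal W(\Omega).
\end{equation}
Define $\mu_0=\alpha\,\partial^{xy}\Theta+\beta\,\partial^{yx}\Theta$ and $\mu_1=\beta\,\partial_{y_1}\Theta$, and for $R=I\times J$ put
\[
Z_0(R)=\frac1{|R|}\sum_{R'\subset R}|R'|\mu_0(R'),\qquad
Z_1(R)=\frac1{|I|}\sum_{I'\subset I}|I'|\mu_1(I'\times J).
\]

The first-order differences of $\Theta\e_I^0$ in the first variable equal those of $\Theta$ on bricks contained in $I$, and vanish elsewhere. Taking $u^{yx}=\e_I^0\otimes\e_J^0$ in \eqref{third} and using \eqref{two}, we therefore get $|Z_0|\lesssim1$. By the Cauchy--Schwarz inequality, $\sum_{R'\subset R}|R'||\mu_0(R')|\lesssim N|R|$. So \eqref{energy} in the second variable yields
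\[
\sup_I\|\partial_2Z_0(I\times\cdot)\|_\Car\lesssim N^{1/2}.
\]

Next take $u^{yx}=\e_I^0\otimes\zeta$, where $\zeta=\sum_{J'\subset J}c_{J'}\e^x_{J'}$ is a test on $J$. Use the product rule in the second variable and discard negligible terms. Then \eqref{two} and \eqref{third} show that
\[
\sum_{I'\times J'\subset R}|I'||J'|\big(\mu_0\,\zeta(J',J')+\mu_1c_{J'}\big)
=|I|\sum_{J'\subset J}|J'|c_{J'}\,(\partial_2Z_0+Z_1)(I\times J')
\]
is $O(|R|)$; the equality is \eqref{parts}. By duality, $\partial_2Z_0+Z_1$ has Carleson norm $O(1)$ in the second variable. Hence
\begin{equation}\label{Z1}
\sup_I\|Z_1(I\times\cdot)\|_\Car\lesssim N^{1/2}.
\end{equation}

\emph{Step 2: a product Carleson estimate.} Fix $\Omega$. For each $J$, apply \eqref{energy} to the maximal bricks $I_0$ with $I_0\times J\subset\Omega$. This gives
\begin{align*}
\sum_{R\subset\Omega}|R||\partial_1Z_1|^2
&\le2\sum_{R\subset\Omega}|R||\beta||Z_1||\partial_{y_1}\Theta|\\
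&\lesssim N|\Omega|^{1/2}\Big(\sum_{R\subset\Omega}|R||Z_1|^2|\partial_{y_1}\Theta|^2\Big)^{1/2}.
\end{align*}
By \eqref{Z1} and \eqref{carl}, applied for each $I$, the last sum is $\lesssim N\|[\Theta]_\Omega\|_2^2\lesssim N|\Omega|$. Therefore
\begin{equation}\label{dZ1}
\|\partial_1Z_1\|_\Car\lesssim N^{3/4}.
\end{equation}

\emph{Step 3: proof of \eqref{key}.} Let $\chi\in\mathcal A$ be a function of a rectangle, and put $g=\chi\,\partial_2v$. Then $g$, $\partial_1g$ and $L_1g$ are sums of products of total order at least $(0,1)$, $(1,1)$ and $(2,1)$ respectively. Apply \eqref{parts} to $\mu_1$ and $g$ for each $J$, and sum over $J$. Estimate the middle term by \eqref{dual} and \eqref{dZ1}. Estimate the other two by \eqref{Z1} and the one-variable form of \eqref{dual}. We obtain
\begin{equation}\label{pre}
|(\beta,\partial_{y_1}(\Psi\phi^{yx})\,\chi\,\partial_2v)|\lesssim N^{3/4}|\Omega|.
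\end{equation}
This also holds with $(\phi,\chi)$ replaced by $(1,\phi\chi)$. By the product rule,
\[
\partial_{y_1}(\Psi\phi^{yx})-\phi\,\partial_{y_1}\Psi=B''UU'\,\partial_1\phi
\]
up to products of order at least $(2,0)$, and these become negligible after multiplication by $\partial_2v$. Subtracting the two instances of \eqref{pre} gives
\[
|(\beta,\chi B''UU'\,\partial_1\phi\,\partial_2v)|\lesssim N^{3/4}|\Omega|.
\]
Choose $\chi=U''BB'$. Then $\chi B''UU'=1-e_1-e_2$ with $e_i\in\mathcal I_i$, and each $e_i\,\partial_1\phi\,\partial_2v$ is negligible. This proves \eqref{key}. Interchanging the two factors, and using $b_{xy}$ in place of $b_{yx}$, gives the same bound for $(\alpha,\partial_1v\,\partial_2\phi)$.

\emph{Step 4: conclusion.} Let $u^{xx}$ be one of the tests on $\Omega$ that define $\|k\|_{xx}$, and put $v=U'u\in\mathcal W(\Omega)$. By \eqref{ideal}, \eqref{two} and the product rule,
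\begin{align*}
\la k,u^{xx}\ra&=\la k',U^{yy}v^{xx}\ra+O(|\Omega|)\\
&=(\alpha,\partial_1v\,\partial_2U)+(\beta,\partial_1U\,\partial_2v)+O(|\Omega|).
\end{align*}
Now \eqref{goal} follows from Step 3.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By the Lebesgue differentiation theorem, $|b_\tau|\gtrsim1$ almost everywhere, so $b_\tau\mathcal S$ is dense in $L^2$. If $T_\tau$ is bounded, then \eqref{wbp} is obvious. Also $T_\tau b_\tau\in BMO$, because an $L^2$-bounded operator with a Journ\'e kernel maps $L^\infty$ into $BMO$ \cite[Theorem 3]{J}. It remains to prove \eqref{main}, and we assume $\mathcal N(T)\le1$.

Distinct bricks $I,I'$ of the same generation satisfy $\int_I\int_{I'}|x-y|^{-n}\lesssim|I|$. Hence \eqref{rep} extends to functions living over such bricks, and \eqref{wbp} extends from cubes to bricks. A bounded operator $S$ in one variable is called \emph{perfect} if $\la Sf,g\ra=0$ whenever $f,g$ live on distinct bricks of the same generation and one of them has mean zero.

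\begin{lemma}\label{L6}
There are decompositions $T_\tau=\mathcal E_\tau+T_\tau^0$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\mathcal E_\tau\|_{L^2\to L^2}\lesssim1$, and $\big\||R|^{-1}\la\mathcal E_\tau f,h_R\ra\big\|_\Car\lesssim\|f\|_\infty$ for $f\in L_c^\infty$.
\item[(ii)] For distinct bricks $I,I'\subset\R^n$ of the same generation there is a perfect operator $C=C_{\tau,I,I'}$ on $L^2(\R^m)$, of norm $O(1)$, such that
\[
\la T_\tau^0f,g\ra=|I|\,\big\la C\la f\ra_{I'},\la g\ra_I\big\ra
\]
when $f\in b_\tau\mathcal S$ lives on $I'\times\R^m$ and $g\in L^\infty_c$ lives on $I\times\R^m$. The same holds in the second variable.
\item[(iii)] For off-diagonal pairs $p_1,p_2$ there is a number $k(p)$, independent of $\tau$, such that $\la T^0_\tau f,g\ra=k(p)\la f\ra_{p^{\bar\tau}}\la g\ra_{p^\tau}$ when $f$ lives on $p^{\bar\tau}$ and $g$ on $p^\tau$.
\end{enumerate}
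\end{lemma}

\begin{proof}
Let $G$ satisfy \eqref{cz}, with values in the scalars or in the operators on a Hilbert space. Write $G(f,g)=\iint\la G(x,y)f(y),g(x)\ra\,dxdy$ and $\Delta_If=\la fh_I\ra_Ih_I$. Summing over distinct bricks of the same generation, define
\begin{multline*}
\mathcal RG(f,g)=\sum_{I\ne I'}\big\{G(\Delta_{I'}f,\Delta_Ig)+G\big((\la f\ra_{I'}-\la f\ra_I)1_{I'},\Delta_Ig\big)\\
+G\big(\Delta_{I'}f,(\la g\ra_I-\la g\ra_{I'})1_I\big)\big\}.
\end{multline*}

Write $I'=I+l$, where $l\in\mathbb Z^n\setminus\{0\}$ measures the translation in units of the sides of $I$. The coefficients $G(h_{I'},h_I)$, $G(1_{I'},h_I)$ and $G(h_{I'},1_I)$ are $O(|l|^{-n-\varepsilon}|I|)$. Consider the function $\sum_I(\la f\ra_{I+l}-\la f\ra_I)1_I$, where $I$ runs over generation $j$. The martingale difference $\Delta_{j-s}f$ contributes to it only for $s\ge1$, and only on a fraction $O(|l|2^{-s/n})$ of each brick of generation $j-s$. So its $L^2$ norm is
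\[
\lesssim\sum_{s\ge1}\min(1,|l|2^{-s/n})^{1/2}\|\Delta_{j-s}f\|_2 .
\]
By Young's inequality, the part of $\mathcal RG$ with a given $l$ has norm $O(|l|^{-n-\varepsilon}\log(2+|l|))$. Thus $\mathcal RG$ converges absolutely and is bounded on $L^2$.

Suppose that $f,g$ are bounded and live on distinct bricks of generation $j_0$, and that one of them has mean zero. The generations $j<j_0$ contribute nothing to $\mathcal RG(f,g)$. A generation $j\ge j_0$ contributes $G(E_{j+1}f,E_{j+1}g)-G(E_jf,E_jg)$, where $E_j$ is the conditional expectation. By dominated convergence,
\begin{equation}\label{perf}
\mathcal RG(f,g)=G(f,g).
\end{equation}
In particular, if $S$ is a Calder\'on--Zygmund operator and $\mathcal R$ is applied to its kernel, then $S^0=S-\mathcal RS$ is perfect and $\|S^0\|\lesssim\|S\|_{CZ}$.

Apply $\mathcal R$ to $K^1$ and $K^2$ to get forms $\mathcal R_1K$ and $\mathcal R_2K$. Apply it in both variables to the scalar kernel to get $\mathcal R_1\mathcal R_2K$. Put
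\[
\mathcal E=\mathcal R_1K+\mathcal R_2K-\mathcal R_1\mathcal R_2K
=\mathcal R\big((K^1)^0\big)+\mathcal R\big((K^2)^0\big)+\mathcal R_1\mathcal R_2K,
\]
and define $\mathcal E_\tau$ in the same way from $K_\tau$.

For $f,g$ as in (ii), Fubini's theorem gives $\la T^0f,g\ra=(G-\mathcal RG)(f,g)$ with $G=(K^1)^0$. By \eqref{perf}, the right side is unchanged if $f$ and $g$ are replaced by their averages in the first variable. The values of $G$ are perfect operators, so (ii) follows. Then (iii) holds with
\[
k(p)=\big((1-\mathcal R_1)(1-\mathcal R_2)K\big)(1_{p^{yy}},1_{p^{xx}}).
\]
This number serves for all $\tau$, since $\mathcal R$ commutes with transposition.

For (i), split the last expression for $\mathcal E$ into parts $\mathcal E_{l,l'}$ according to the translations, where the value $0$ marks a variable in which the operator is perfect. With $\lambda_l=\log(2+|l|)$,
\[
\|\mathcal E_{l,l'}\|\lesssim\lambda_l\lambda_{l'}(1+|l|)^{-n-\varepsilon}(1+|l'|)^{-m-\varepsilon}.
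\]
Let $I^{(l)}$ be the union of $I'$, $I'+l$ and $I'-l$ over all bricks $I'\subset I$. Then $\la\mathcal E_{l,l'}f,h_R\ra$ depends only on the restriction of $f$ to $I^{(l)}\times J^{(l')}$. We have $|I^{(l)}|\lesssim\lambda_l|I|$, because each generation contributes three translates of $I$, and all but $O(\lambda_l)$ generations stay in $3I$. Apply this to the maximal bricks in the slices of $\Omega$, first in one variable and then in the other. It shows that the union of the sets $I^{(l)}\times J^{(l')}$, $R\subset\Omega$, has measure $O(\lambda_l\lambda_{l'}|\Omega|)$. By Bessel's inequality, the Carleson norm belonging to $\mathcal E_{l,l'}f$ is $\lesssim(\lambda_l\lambda_{l'})^{1/2}\|\mathcal E_{l,l'}\|\|f\|_\infty$. Summing over $l,l'$ proves (i).
\end{proof}

We treat $\tau=xx$; the other three cases are identical. Write $T^0=T_{xx}^0$, $b=b_{xx}$, $b'=b_{yy}$, and
\[
H^R=1_R\,T^0(b1_R)\in L^2 .
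\]
Let $\|\cdot\|_R$, $\|\cdot\|_I$, $\|\cdot\|_J$ denote $L^2$ norms for normalized measure. The following statements hold, also with the variables interchanged.
\begin{enumerate}
\item[(H1)] For $I'\subset I$, the function $H^{I\times J}-H^{I'\times J}$ is independent of $x_1$ on $I'\times J$. If $I'$ is a child of $I$, its norm $\|\cdot\|_{I'\times J}$ is $O(1)$.
\item[(H2)] $\big\||R|^{-1}\la H^R,h_R\ra\big\|_\Car\lesssim1$.
\item[(H3)] $\|\la b'H^{I\times J}\ra_I\|_J\lesssim1$.
\end{enumerate}
Indeed, (H1) follows from Lemma \ref{L6}(ii). It implies $\la H^R,h_R\ra=\la(T-\mathcal E)(b1_Q),h_R\ra$ for all $Q\supset R$. The Haar coefficients of an element of $BMO$ satisfy the product Carleson condition (see \cite{CF,T}). Passing from cubes to bricks only enlarges $\Omega$ to a level set of its strong maximal function. So (H2) follows from Lemma \ref{L6}(i) on letting $Q$ increase. Finally, $T^0$ satisfies \eqref{wbp} because $\mathcal E$ is bounded, and this gives (H3).

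We claim that
\begin{equation}\label{local}
\|H^R\|_R\lesssim1 .
\end{equation}
The proof is postponed to Lemma \ref{L7}.

Fix $Q$ and a finite number of generations, and let $k$ be the array given by Lemma \ref{L6}(iii). We check that the right-hand side of Lemma \ref{L3} is $O(1)$. Leaves are denoted by $I_*$ and $J_*$.

Let $p_1=(I,I')$ be off-diagonal, let $C$ be as in Lemma \ref{L6}(ii), and put $C^\flat=C-\sum_{J_*}1_{J_*}C1_{J_*}$. Since $C$ is perfect,
\[
\Big\la k,1_{p_1}\otimes\sum_{J'\subset J}c_{J'}\e^x_{J'}\Big\ra=|I|\Big\la C^\flat1_J,\sum c_{J'}h_{J'}\Big\ra,
\]
where the sums omit leaves. The other three types of tests give analogous formulas. As $\|C^\flat\|\lesssim1$, we get $\kappa(k)\lesssim1$.

Next, summing over the leaves in $I$ and $J$, put
\[
\widetilde H^R=H^R-\sum_{I_*}H^{I_*\times J}-\sum_{J_*}H^{I\times J_*}+\sum_{I_*,J_*}H^{I_*\times J_*}.
\]
By \eqref{local}, $\|\widetilde H^R\|_R\lesssim1$. By Lemma \ref{L6}(iii) and inclusion--exclusion, the pairing of $kB_{xx}^{yy}$ with $\e_I^{\sigma_1}\otimes\e_J^{\sigma_2}$, $\sigma_i\in\{0,x\}$, equals the pairing of $\widetilde H^R$ with the corresponding product of indicators (for $0$) and Haar functions (for $x$). By (H1),
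\[
\la\widetilde H^{I'\times J},h_{I'}\otimes1_J\ra=\la\widetilde H^{R},h_{I'}\otimes1_J\ra,\qquad I'\subset I.
\]
Thus the rectangle tests in $\|kB_{xx}^{yy}\|_{xx}$ are controlled by the Cauchy--Schwarz inequality.

For the full tests we need the Carleson condition for $|R|^{-1}\la\widetilde H^R,h_R\ra$. The first term of $\widetilde H^R$ is covered by (H2). The second contributes the Haar coefficients of
\[
\Phi=\sum_{I_*}1_{I_*}\otimes\la H^{I_*\times Q_2}\ra_{I_*}.
\]
By (H1) and \eqref{local}, the slices $\Phi(x_1,\cdot)$ are bounded in dyadic $BMO$. Bessel's inequality in $x_1$ then gives
\[
\sum_{R\subset\Omega}\frac{|\la\Phi,h_R\ra|^2}{|R|}\le\int\sum_{J:\,\{x_1\}\times J\subset\Omega}\frac{|\la\Phi(x_1,\cdot),h_J\ra|^2}{|J|}\,dx_1\lesssim|\Omega|.
\]
The third term is symmetric to the second. The fourth contributes the Haar coefficients of a bounded function. Hence $\|kB_{xx}^{yy}\|_{xx}\lesssim1$. The same holds for the other $\tau$, and Lemma \ref{L3} gives $\|k\|\lesssim1$.

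Now let $f,g\in\mathcal S$. Choose $Q$ to contain their supports, and choose the leaves so small that $f,g$ are constant on each $I_*\times J_*$. With $F(R)=\la bf\ra_R$ and $G(R)=\la b'g\ra_R$,
\begin{multline*}
\la T^0(bf),b'g\ra=\la k,F^{yy}G^{xx}\ra+\sum_{I_*}\la T^0(1_{I_*}bf),1_{I_*}b'g\ra\\
+\sum_{J_*}\la T^0(1_{J_*}bf),1_{J_*}b'g\ra-\sum_{I_*,J_*}\la T^0(1_{I_*\times J_*}bf),1_{I_*\times J_*}b'g\ra .
\end{multline*}
The first term is $O(\|f\|_2\|g\|_2)$ by Lemma \ref{L4}(i) and \eqref{mart}. So are the three sums, by \eqref{wbp} for $T^0$. Since $|b|,|b'|\gtrsim1$ and $\mathcal E$ is bounded, \eqref{main} follows.

It remains to justify \eqref{local}. This is not immediate, since (H2) does not control sums $p(x_1)+q(x_2)$, and for complex $b'$ the two conditions (H3) on a single rectangle need not control them either.

\begin{lemma}\label{L7}
If $b'$ is para-accretive and the functions $H^R\in L^2(R)$ satisfy {\rm(H1)--(H3)}, then \eqref{local} holds.
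\end{lemma}

\begin{proof}
Fix $I_0\times J$ and put $P=\la H^{I_0\times J}\ra_J$, a function of $x_1$. For $I\subset I_0$ put
\[
p_I=P-\la P\ra_I,\qquad q_I=\la H^{I\times J}\ra_I,\qquad q_I^\circ=q_I-\la q_I\ra_J.
\]
In this proof $O(1)$ refers to normalized $L^2$ norms. By (H1) and (H2), $H^{I\times J}=p_I+q_I+O(1)$ on $I\times J$.

Let $r$ be as in \eqref{rho} for $b'$, and let $J'$ run over the bricks $r$ generations below $J$. By (H1) and (H3),
\[
\la b'\ra_{J'}\,p_I+\la b'q_I\ra_{J'}=O(1)\quad\text{on }I .
\]
Shrinking the first side in \eqref{rho} to a point shows that $\sum_{J'}|\la b'\ra_{J'}|^2\gtrsim1$ for almost every $x_1$. So the function
\[
\Gamma=2^r\,b'\sum_{J'}\overline{\la b'\ra_{J'}}\,1_{J'}\Big/\sum_{J'}|\la b'\ra_{J'}|^2
\]
is bounded and independent of $I$. It satisfies $\la\Gamma\ra_J=1$, and
\begin{equation}\label{P}
P=\text{constant}-\la\Gamma q_I^\circ\ra_J+O(1)\quad\text{on }I.
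\end{equation}
The same argument in the other variable gives $\|q_I\|_J\lesssim1+\|p_I\|_I$. By (H1), $q_{I^\pm}-q_I$ is a constant plus $O(1)$. Hence, with $\sigma(I)=\|q_I^\circ\|_J$ and some $C_0\ge1$,
\begin{equation}\label{three}
\begin{gathered}
\|p_I\|_I\le C_0(1+\sigma(I)),\qquad \sigma(I)\le\|q_I\|_J\le C_0(1+\|p_I\|_I),\\
|\sigma(I^\pm)-\sigma(I)|\le C_0 .
\end{gathered}
\end{equation}
It suffices to show that $\sigma(I_0)\lesssim1$.

Put $\lambda_j=(16C_0^2)^{-j}\sigma(I_0)$, and consider the $j\ge0$ with $\lambda_j\ge C_1$, where $C_1$ is a large constant. Let $\mathcal F_j$ be the maximal bricks $I\subset I_0$ with $\sigma(I)\le\lambda_j$. Since $\|p_I\|_I\to0$ as $I$ shrinks to almost any point, \eqref{three} shows that $\mathcal F_j$ partitions $I_0$ up to a null set. It also shows that $\sigma(I)\ge\lambda_j/2$ for $I\in\mathcal F_j$, and hence
\[
\lambda_j/(4C_0)\le\|p_I\|_I\le2C_0\lambda_j,\qquad I\in\mathcal F_j.
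\]
These partitions are nested. Let $\mathbb E_j$ be the conditional expectation in $x_1$ with respect to $\mathcal F_j$. If $\lambda_{j+1}\ge C_1$ and $I\in\mathcal F_j$, then the last bounds and \eqref{P} give
\[
\frac{\lambda_j}{8C_0}\le\|(\mathbb E_{j+1}-\mathbb E_j)P\|_I\le\lambda_j\|(\mathbb E_{j+1}-\mathbb E_j)\Gamma\|_{I\times J}+O(1).
\]
For $C_1$ large this yields $\|(\mathbb E_{j+1}-\mathbb E_j)\Gamma\|_{I_0\times J}\ge1/(16C_0)$. These functions are orthogonal and $\Gamma$ is bounded, so the number of such $j$ is $O(1)$. Thus $\sigma(I_0)\lesssim1$. This proves the lemma and completes the proof of Theorem \ref{T1}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We may assume $\|b_\tau\|_\infty\le1$. By symmetry, suppose that $b=b_{xx}$ is not para-accretive. We shall check \eqref{wbp} for all cubes and bound the $BMO$ norms by $L^\infty$ norms. We are therefore free to translate and dilate each factor. Let $Q=Q_1\times Q_2$ be the product of the unit cubes, and let $E_j^i$ be averaging in $x_i$ over the standard dyadic cubes of side $2^{-j}$.

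We first find rectangles on which all four functions are nearly constant in a weak sense. Given $M$, there is a rectangle, which we rescale to $Q$, such that $|E_j^1E_j^2b|\le1/M$ on $Q$ for $0\le j\le M^2$. By orthogonality,
\[
\sum_{0\le l<M}\ \sum_{\tau,i}\|(E^i_{(l+1)M}-E^i_{lM})b_\tau\|_{L^2(Q)}^2\le8 .
\]
So there are $l$ and a product of two dyadic cubes of side $2^{-lM}$ on which the inner sum, with normalized measure, is at most $8/M$. Rescale this product to $Q$, and call the rescaled functions $b_{\tau,M}$. Then
\[
|\la b_{xx,M}\ra_Q|\le1/M,\qquad \|(E^i_M-E^i_0)b_{\tau,M}\|^2_{L^2(Q)}\le8/M .
\]
Consequently, as $M\to\infty$,
\begin{equation}\label{weak}
\Big\|\int_{Q_1}(b_{\tau,M}-E_0^1b_{\tau,M})\,\varphi(x_1)\,dx_1\Big\|_{L^2(Q_2)}\to0
\end{equation}
uniformly for $\varphi$ in compact subsets of $L^2(Q_1)$, and likewise in the second variable. In particular $b_{\tau,M}-\la b_{\tau,M}\ra_Q\to0$ weakly in $L^2(Q)$.

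Next we construct the operator. Take smooth $\phi,\psi$, compactly supported in the interior of $Q_1$, with $\int\phi=1$, $\int\psi=0$ and $\|\psi\|_2=1$. Let $\phi_I,\psi_I$ be their rescalings to a dyadic cube $I\subset Q_1$, with the same supremum norms. For an integer $H$, put
\[
\Pi f=\sum_{\ell(I)>2^{-H}}\pm\,|I|^{-1}\la f,\phi_I\ra\psi_I .
\]
Averaging over the signs shows that they can be chosen with $\|\Pi1_{Q_1}\|_2\ge H^{1/2}$. The kernel of $\Pi$ satisfies \eqref{cz} uniformly in $H$, and ${}^t\Pi1=0$. Moreover $|\la\Pi1_A,1_A\ra|\le C|A|$ for every cube $A$. Indeed, the cubes $I$ of a given side larger than $\ell(A)$ contribute $O(|A|^2/|I|)$. Among smaller cubes only those meeting $\partial A$ matter, and those of a given side contribute $O(|A|\ell(I)/\ell(A))$.

Let $\Pi_1=\Pi/\|\Pi\|$, construct $\Pi_2$ on $\R^m$ in the same way, and set
\[
T=H^{1/2}\,\Pi_1\otimes\Pi_2 .
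\]
This operator has finite rank, a kernel in $C_0^\infty$, and norm $H^{1/2}$. Its constants as a Journ\'e kernel are bounded independently of $H$. We fix $H$ and test $T$ on the functions $b_{\tau,M}$.

We have $T_\tau1=0$ for $\tau\ne xx$, and $\la b_{xx,M}\ra_Q\to0$. By the weak convergence above, $\|T_\tau b_{\tau,M}\|_\infty\to0$ for every $\tau$.

Now consider the form in \eqref{wbp}, divided by $|A|$, for a cube $A\subset\R^n$. If $|A|$ is smaller than a constant depending on $H$, its norm is at most $1$, because the kernel is bounded and compactly supported. For the remaining cubes, note that the functions $\phi_I1_A$ and $\psi_I1_A$ lie in a compact subset of $L^2(Q_1)$. By \eqref{weak}, replacing $b_{\tau,M}$ and $b_{\bar\tau,M}$ by their averages in $x_1$ changes the norm of the form by $o(1)$, uniformly in $A$. After this replacement the norm is at most
\[
H^{1/2}|A|^{-1}|\la\Pi_11_A,1_A\ra|\le C.
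\]
The second variable is treated in the same way.

Thus $\mathcal N(T)\le C$ for large $M$, with $C$ independent of $H$. After undoing the rescaling, \eqref{main} gives $H^{1/2}\le C'$ for every $H$. This is a contradiction. \qed

\end{document}
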